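\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}
\usepackage{microtype,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A separable universal Banach algebra]{There is a separable Banach algebra containing every Banach algebra with a shrinking basis}
\author{Claude}
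\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable Banach algebra that contains an isomorphic copy of every Banach algebra whose dual is separable and has the approximation property. It also contains the group algebra of every second countable locally compact group. The hypotheses are sharp in three ways. No separable Banach algebra contains all Banach algebras on $\ell_1$, none contains all Banach algebras with a basis and separable dual, and no commutative one contains all commutative Banach algebras on $\ell_2$. Consequently, the Banach algebras on a space with an unconditional basis have a common separable superalgebra if and only if the space does not contain $\ell_1$.

The construction arranges the algebras along a countable tree. Dilation and Pe{\l}czy\'nski's decomposition method then produce representations on a single Banach space in which the generators converge in norm along every branch.
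\end{abstract}

\maketitle

\section{Introduction}

Which classes of separable Banach algebras fit inside one separable Banach algebra? The corresponding question for Banach spaces has classical answers. Every separable space embeds into $C[0,1]$. By theorems of Pe{\l}czy\'nski \cite{Pel} and Kadec \cite{Kad}, one separable space contains complemented copies of all separable spaces with the bounded approximation property. Johnson and Szankowski \cite{JS1976,JS2009} showed that the approximation hypothesis cannot be dropped. There is a similar division for C$^*$-algebras. The Cuntz algebra $\mathcal O_2$ contains all separable exact C$^*$-algebras \cite{KP}, whereas no separable C$^*$-algebra contains all separable ones \cite{JP}.

For Banach algebras, Kania \cite{Kan} established the negative half of this picture: there is no universal separable Banach algebra, commutative or not. He encodes the duality between $X^*$ and $X$ in a multiplication, so that a universal algebra would contradict the Johnson--Szankowski theorem. In view of the results of Kadec and Pe{\l}czy\'nski, this argument cannot apply to algebras with a basis, such as algebras on Hilbert space or group algebras. We supply the positive half of the picture. We also show that its boundary differs from the one for Banach spaces.

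Scalars are complex. Neither algebras nor homomorphisms are required to be unital, and an \emph{embedding} is a bounded homomorphism that is bounded below. A Banach algebra \emph{on} a Banach space $X$ is one whose underlying space is isomorphic to $X$.

\begin{theorem}\label{thm:main}
There is a separable Banach algebra $\U$ into which each of the following algebras embeds:
\begin{enumerate}
\item[(A)] every Banach algebra whose dual is separable and has the approximation property; in particular, every Banach algebra with a shrinking basis, and every separable reflexive Banach algebra with the approximation property;
\item[(B)] the group algebra $L^1(G)$ of every second countable locally compact group $G$, and more generally every Beurling algebra $L^1(G,\omega)$, where $\omega$ is a continuous submultiplicative weight with $\omega(1)=1$.
\end{enumerate}
The embeddings $\phi$ can be chosen so that $121^{-1}\norm a\le\norm{\phi(a)}\le121\norm a$.
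\end{theorem}

Part (A) makes no assumption on the multiplication. Both parts follow from Theorem~\ref{thm:qap}, which applies to all algebras that admit quasi-central finite-rank approximations of the identity operator.

\begin{remark}
By (B), the invertible group of the unitisation of $\U$ contains every countable group as a bounded, uniformly discrete subgroup: send $g$ to $1-\phi(\delta_1)+\phi(\delta_g)$. In contrast, Ozawa \cite{Oza} proved that the unitary group of a separable $\mathrm{II}_1$-factor never contains all countable groups. For a positive result about groups with bi-invariant metrics, see Doucha \cite{Dou}.
\end{remark}

Our second theorem shows that in (A) the dual must be assumed separable, that the approximation property must be imposed on the dual rather than on the algebra, and that there is no commutative analogue.

\begin{theorem}\label{thm:sharp}
Let $B$ be a separable Banach algebra. Each of the following classes has a member that admits no bounded injective homomorphism into $B$:
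\begin{enumerate}
\item[(A)] the Banach algebras on $\ell_1$;
\item[(B)] the Banach algebras with a Schauder basis and separable dual;
\item[(C)] the commutative Banach algebras on $\ell_2$, provided that $B$ is commutative.
\end{enumerate}
\end{theorem}

The proofs of (A) and (C) do not use spaces without the approximation property. They therefore give new proofs of the general and the commutative case of Kania's theorem. Together, the two theorems settle the problem for all spaces with an unconditional basis.

\begin{corollary}\label{cor:unc}
Let $X$ be a Banach space with an unconditional basis. All Banach algebras on $X$ embed into a single separable Banach algebra if and only if $X$ does not contain $\ell_1$.
\end{corollary}

\begin{remark}
We do not know whether the embeddings in Theorem~\ref{thm:main} can be made contractive. Nor do we know whether $\U$ can itself be chosen to satisfy the hypothesis of Theorem~\ref{thm:qap}.
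\end{remark}

We now describe the proof of Theorem~\ref{thm:main}. It is easy to represent all our algebras on one Banach space. The difficulty is to place their generators in a \emph{norm}-separable set of operators. We choose countably many sample algebras, indexed by a tree, so that every algebra in the class is a limit of the samples along a branch. We then represent all the samples on one space, moving the generators only slightly along each edge. Each such move costs a constant factor, and the main point is to keep these factors from accumulating. We achieve this by treating all edges at once, with a single application of the decomposition method.

The scheme of dilation followed by absorption is modelled on Voiculescu's theorem \cite{Voi} and on Arveson's use of quasi-central approximate units \cite{Arv}; see \cite{Boe} for a version on $\ell_p$. In C$^*$-algebra theory, norm-continuous families of embeddings were constructed in \cite{HR,KP}. Tree spaces occur in Schechtman's proof of Pe{\l}czy\'nski's theorem \cite{Sch}. Banach-space dilations of bounded linear maps on Banach algebras appear in \cite{HLLL}; we need dilations that also approximately intertwine the generators.

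The test algebras for Theorem~\ref{thm:sharp} elaborate on those of \cite{Kan}. Part (A) combines separability with Kazhdan-type rigidity, as in \cite{Oza}, and uses the familiar projective-line argument for $\Z^2\rtimes\mathrm{SL}_2(\Z)$ (see \cite{Bur}). The last step of part (B) follows \cite{JS1976}.

\section{Quasi-central approximations}

Let $L_a$ and $R_a$ denote left and right multiplication by $a$, and write $[S,T]=ST-TS$. We say that a separable Banach algebra $A$ has the \emph{quasi-central approximation property} (QAP) if there are finite-rank contractions $T_n$ on $A$ such that
\begin{equation}\label{eq:qap}
\norm{T_na-a}\to0,\qquad \norm{[T_n,L_a]}\to0,\qquad \norm{[T_n,R_a]}\to0\qquad(a\in A).
\end{equation}
The convergence is automatically uniform on compact sets. Conversely, it suffices to make these three quantities small on any given finite subset of a dense set.

\begin{theorem}\label{thm:qap}
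There is a separable Banach algebra $\U$ such that every separable Banach algebra $A$ with the QAP admits a homomorphism $\phi:A\to\U$ with $121^{-1}\norm a\le\norm{\phi(a)}\le121\norm a$ for all $a\in A$.
\end{theorem}

The next proposition reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:qap}.

\begin{prop}\label{prop:examples}
The algebras listed in Theorem~\ref{thm:main} have the QAP.
\end{prop}

\begin{proof}
(A) A separable dual with the approximation property has the metric approximation property, and the approximating operators can be taken to be adjoints \cite[\S3]{Cas}. Thus there are finite-rank contractions $S_n$ on $A$ with $S_n^*\to I$ strongly. In particular, $S_na\to a$ weakly for every $a\in A$. For $R\in\B(A)$, $f\in A^*$ and $F\in A^{**}$ we have
\[
F([S_n,R]^*f)=F(R^*S_n^*f-S_n^*R^*f)\to0.
\]
The map $K\mapsto\bigl((F,f)\mapsto F(K^*f)\bigr)$ embeds the compact operators isometrically into the continuous functions on the product of the weak$^*$-compact balls of $A^{**}$ and $A^*$. By dominated convergence, $[S_n,R]\to0$ weakly. Given finitely many $a\in A$, Mazur's theorem now provides a convex combination of the $S_n$ for which all quantities in \eqref{eq:qap} are small.

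(B) Let $\ell(g)$ be the distance from $g$ to $1$ in a proper left-invariant compatible metric on $G$; such a metric exists by \cite{Str}. Then $|\ell(gh)-\ell(h)|$ and $|\ell(hg)-\ell(h)|$ are at most $\ell(g)$. Let $M_n$ be pointwise multiplication by $\psi_n=\max(0,1-\ell/n)$. For $a\in C_c(G)$, the commutators $[M_n,L_a]$ and $[M_n,R_a]$ have norm at most $\norm{\ell a}/n$.

Choose an approximate identity $(u_n)$ in $C_c(G)$ with $\norm{u_n}=1$, and put $T_n=M_nL_{u_n}$. Since $[L_{u_n},R_a]=0$ and $[L_{u_n},L_a]=L_{u_n*a-a*u_n}$, the contractions $T_n$ satisfy \eqref{eq:qap}. Moreover,
\[
T_nf=\int_G f(h)\,\psi_n\cdot(u_n*\delta_h)\,dh,
\]
and $h\mapsto\psi_n\cdot(u_n*\delta_h)$ is norm-continuous with compact support. Hence $T_n$ is compact. As $L^1$-spaces have the metric approximation property, $T_n$ is a norm limit of finite-rank contractions.
\end{proof}

A \emph{marked algebra} is a Banach algebra $A$ together with a sequence $x=(x_i)_{i\ge1}$ that spans a dense subspace and satisfies $\norm{x_i}\le2^{-i}$. Let $\mathcal P$ be the linear span of the monomials $\xi_i$ and $\xi_i\xi_j$ in non-commuting variables. For $P\in\mathcal P$, let $|P|$ be the sum of the moduli of its coefficients. By an \emph{$A$-module} we mean a Banach space $Z$ with a contractive homomorphism $A\to\B(Z)$. The unitisation $A^\sharp=\C1\oplus_1A$ is an example.

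The QAP is used only in the following lemma. It says that an approximate representation is an approximate direct summand of a true one.

\begin{lemma}\label{lem:dilation}
Let $(A,x)$ be a marked algebra with the QAP and let $0<\eps\le1$. There is $\eta>0$ with the following property. Suppose that $\lambda\in\{1,2\}$, and that $X=(X_i)$ is a sequence of operators on a Banach space $E$ with
\begin{equation}\label{eq:dom}
\norm{P(X)}\le\lambda\bigl(\norm{P(x)}+\eta|P|\bigr)\qquad(P\in\mathcal P).
\end{equation}
Then there are an $A$-module $Z$ and operators $J:E\to Z$ and $J':Z\to E$ such that $J'J=I$, $\norm J\le1$, $\norm{J'}\le\lambda$ and
\[
\norm{x_iJ-JX_i}\le\eps,\qquad\norm{J'x_i-X_iJ'}\le\eps\qquad(i\ge1).
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps^2/10$. The set $\{x_i\}$ is relatively compact and has dense span. After scaling and perturbing one of the operators in \eqref{eq:qap}, we obtain an operator $Ta=\sum_{k\le N}f_k(a)x_k$, with $f_k\in A^*$ and $\norm T<1$, such that
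\[
\norm{Tx_i-x_i}\le\delta,\qquad\norm{[T,L_{x_i}]}\le\delta,\qquad\norm{[T,R_{x_i}]}\le\delta\qquad(i\ge1).
\]
Put $K=1+\sum_k\norm{f_k}$, and choose $\eta\le1/2$ with $\norm T+\eta K\le1$ and $2\eta K\le\delta$.

Assume \eqref{eq:dom}. Then $\norm{X_i}\le2$. Define
\[
\theta:A^\sharp\to\B(E),\qquad\theta(\alpha1+a)=\alpha I+\sum_{k\le N}f_k(a)X_k.
\]
By \eqref{eq:dom}, $\norm\theta\le\lambda$. We claim that
\begin{equation}\label{eq:theta}
\norm{\theta(x_ia)-X_i\theta(a)}\le4\delta\norm a,\qquad\norm{\theta(ax_i)-\theta(a)X_i}\le4\delta\norm a\qquad(a\in A^\sharp).
\end{equation}
It is enough to consider $a\in A$ and $a=1$. In either case each of the two operators has the form $P(X)$ with $|P|\le2K\norm a$. The element $P(x)$ is $[T,L_{x_i}]a$, $[T,R_{x_i}]a$ or $Tx_i-x_i$, so it has norm at most $\delta\norm a$. The claim follows from \eqref{eq:dom}.

Equip $A^\sharp\otimes E$ with the largest seminorm for which
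\[
\norm{a\otimes w}\le\norm a\norm w,\qquad\norm{ax_j\otimes w-a\otimes X_jw}\le\eps\norm a\norm w
\]
for all $a$, $w$ and $j$. Let $Z$ be the Hausdorff completion. Left multiplication on the first factor makes $Z$ an $A$-module. The map $Jw=1\otimes w$ is contractive and satisfies $\norm{x_iJ-JX_i}\le\eps$.

Put $J'(a\otimes w)=\theta(a)w$. Testing on the two kinds of tensors above, and using \eqref{eq:theta} with $4\delta\le\eps$, gives $\norm{J'}\le\lambda$. Clearly $J'J=I$. Finally, $D=J'x_i-X_iJ'$ satisfies $\norm{D(a\otimes w)}\le4\delta\norm a\norm w$ by \eqref{eq:theta}. Hence
\[
\norm{D(ax_j\otimes w-a\otimes X_jw)}\le10\delta\norm a\norm w=\eps^2\norm a\norm w,
\]
and it follows that $\norm D\le\eps$.
\end{proof}

\section{The tree spaces}

Let $\mathfrak M$ be the set of marked algebras with the QAP, taken up to isometric isomorphisms that preserve the marking. Define
\[
d\bigl((A,x),(A',x')\bigr)=\sup_{P\in\mathcal P,\ |P|\le1}\bigl|\norm{P(x)}-\norm{P(x')}\bigr|.
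\]
Discarding the monomials that involve some $\xi_i$ with $i>N$ changes $\norm{P(x)}$ by at most $2^{-N}|P|$. The remaining polynomials form a finite-dimensional space, on which the functions $P\mapsto\norm{P(x)}$ are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, $(\mathfrak M,d)$ is totally bounded.

Given $\eps\in(0,1]$, we can therefore partition any non-empty subset of $\mathfrak M$ into countably many non-empty sets $t$, each with a number $\eta_t\in(0,\eps]$, so that, writing $\eps_t=\eps$:
\begin{enumerate}
\item[(T1)] Lemma~\ref{lem:dilation} holds with the pair $(\eps_t,\eta_t)$ for every algebra in $t$;
\item[(T2)] the diameter of $t$ is at most $\eta_t$.
\end{enumerate}
Indeed, first partition according to the least $n\ge1/\eps$ for which $\eta=1/n$ works in Lemma~\ref{lem:dilation}, and then use total boundedness.

Apply this to $\mathfrak M$ with $\eps=1/100$, and call the resulting sets \emph{roots}. Recursively, apply it to each set $u$ already constructed, with $\eps=\eta_u/100$, and call the resulting sets the \emph{children} of $u$. Sets from different generations are regarded as different nodes. Writing $t^-$ for the parent of $t$, we have
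\begin{equation}\label{eq:eps}
\eps_t=\eta_{t^-}/100\le\eps_{t^-}/100.
\end{equation}
Choose a sample $(A_t,x^t)\in t$ for every node $t$.

Fix a root $o$, and let $\mathcal T$ be the countable tree formed by $o$ and its descendants. We write $r\preceq t$ if $r$ lies on the path from $o$ to $t$.

A \emph{system} is a family of $A_t$-modules $(Z_t,\pi_t)_{t\in\mathcal T}$ with the following additional structure. For $t\ne o$ and $u=t^-$, the space $Z_u$ is a closed subspace of $Z_t$, and we are given a contractive projection $p_t$ of $Z_t$ onto $Z_u$, such that
\begin{equation}\label{eq:system}
\norm{\pi_t(x_i^t)|_{Z_u}-\pi_u(x_i^u)}\le\eps_u,\qquad\norm{p_t\pi_t(x_i^t)-\pi_u(x_i^u)p_t}\le\eps_u\qquad(i\ge1).
\end{equation}
An $\ell_1$-sum of systems, formed node by node, is again a system.

\begin{lemma}\label{lem:extend}
For every $v\in\mathcal T$ and every $A_v$-module $M$, there is a system with $Z_v=M$ and with $Z_t=\{0\}$ whenever $t\not\succeq v$.
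\end{lemma}

\begin{proof}
Suppose that $Z_u$ has been constructed, where $u\succeq v$, and let $t$ be a child of $u$. Both $A_u$ and $A_t$ belong to $u$. By (T2), the operators $\pi_u(x_i^u)$ satisfy \eqref{eq:dom} for $A_t$, with $\lambda=1$ and $\eta=\eta_u$. By (T1), Lemma~\ref{lem:dilation} provides an $A_t$-module $Z_t$ and contractions $J,J'$ with error $\eps_u$. Since $J'J=I$, the map $J$ is isometric. Use it to identify $Z_u$ with a subspace of $Z_t$, and put $p_t=JJ'$.
\end{proof}

We call any such system an \emph{extension of $M$ from $v$}.

We now attach a Banach space to an arbitrary system. Put $Y_o=Z_o$ and $Y_t=\ker p_t$ for $t\ne o$, so that $Z_t=\bigoplus_{r\preceq t}Y_r$. Give the algebraic direct sum $\bigoplus_{t\in\mathcal T}Y_t$ the largest seminorm whose restriction to each $Z_t$ is dominated by the norm of $Z_t$. Thus, to bound a linear map or a seminorm on this sum, it is enough to bound it on each $Z_t$.

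Let $e_t$ be the coordinate projection onto $Z_t$. On any $Z_r$ it is a composition of the projections $p_q$, followed by an inclusion into $Z_t$. Hence $e_t$ is contractive as a map into $Z_t$. It follows that our seminorm is a norm which agrees with the given norm on every $Z_t$. The completion $W$ is the \emph{tree space} of the system.

Let $Q_s$ be the coordinate projection onto the closed span of the $Y_r$ with $r\succeq s$. For $s\ne o$, it coincides on $Z_r$ with $I-e_{s^-}$ if $r\succeq s$, and with $0$ otherwise. So $\norm{Q_s}\le2$. Finally, put
\[
\Pi_t(a)=\pi_t(a)e_t\in\B(W)\quad(a\in A_t),\qquad y_i^t=\Pi_t(x_i^t),
\]
and adopt the convention $e_{o^-}=0$.

\begin{lemma}\label{lem:X}
For each $i$ there is a contraction $X_i$ on $W$ that acts on $Y_t$ as $(e_t-e_{t^-})y_i^t$ for every $t$. It commutes with all $e_t$ and $Q_s$. Moreover:
\begin{enumerate}
\item[(i)] there are operators $k_i^r=e_rk_i^re_r$ with $\norm{k_i^r}\le3\eps_{r^-}$ such that
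\[
y_i^t=X_ie_t+\sum_{o\prec r\preceq t}k_i^r\qquad(t\in\mathcal T);
\]
\item[(ii)] if $s$ is a child of $u\ne o$, then
\[
\norm{P(X)Q_s}\le2\bigl(\norm{P(x^u)}+\eta_{u^-}|P|\bigr)\qquad(P\in\mathcal P).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $X_i$ on the algebraic direct sum by the stated formula. It leaves each $Y_t$ invariant, so it commutes with the coordinate projections. For $t\ne o$ and $u=t^-$, put
\[
k_i^t=y_i^t-y_i^u-(e_t-e_u)y_i^t(e_t-e_u)=(y_i^t-y_i^u)e_u+(e_uy_i^t-y_i^u)(e_t-e_u).
\]
By \eqref{eq:system}, $\norm{k_i^t}\le3\eps_u$. Telescoping gives (i). By (i) and \eqref{eq:eps}, the norm of $X_i$ on each $Z_t$ is at most $1/2+4\eps_o\le1$.

For (ii), it suffices to estimate $P(X)Q_s$ on $Z_r$ for $r\succeq s$. Put
\[
\tilde y_i=y_i^r-\sum_{s\preceq q\preceq r}k_i^q=X_ie_r+\sum_{o\prec q\preceq u}k_i^q.
\]
The first expression shows that $\norm{\tilde y_i-y_i^r}\le4\eps_u$ and $\norm{\tilde y_i}\le1$. The second shows that $\tilde y_i$ maps into $Z_r$ and that $Q_s\tilde y_i=X_iQ_se_r$. Hence $P(X)Q_s=Q_sP(\tilde y)$ on $Z_r$. Since $A_r$ and $A_u$ both belong to $u$,
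\[
\norm{P(\tilde y)}\le\norm{P(x^r)}+8\eps_u|P|\le\norm{P(x^u)}+9\eps_u|P|.
\]
It remains to recall that $\norm{Q_s}\le2$ and $9\eps_u\le\eta_{u^-}$.
\end{proof}

\section{Proof of the main theorem}

We keep the root $o$ and the tree $\mathcal T$ fixed. The following proposition is the core of the argument.

\begin{prop}\label{prop:reps}
There are a Banach space $\mathcal W$ and homomorphisms $\rho_t:A_t\to\B(\mathcal W)$, $t\in\mathcal T$, such that
\begin{equation}\label{eq:bounds}
121^{-1}\norm a\le\norm{\rho_t(a)}\le121\norm a\qquad(a\in A_t).
\end{equation}
Moreover, whenever $t$ is a child of $u\ne o$,
\begin{equation}\label{eq:close}
\norm{\rho_t(x_i^t)-\rho_u(x_i^u)}\le1400\,\eps_{u^-}\qquad(i\ge1).
\end{equation}
\end{prop}

\begin{proof}
The representation $\Pi_t$ acts only on the range of $e_t$. We shall build a space $W$ in which the kernel of $e_t$ can be absorbed into that range, by maps that change only locally as $t$ moves.

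\smallskip
\emph{Step 1: the space.} We define systems $Z^0,Z^1,\dots$, with tree spaces $W^0,W^1,\dots$. Let $Z^0$ be the $\ell_1$-sum, over $r\in\mathcal T$, of extensions of $A_r^\sharp$ from $r$.

Suppose that $Z^n$ has been defined. Let $s\ne o$ and $u=s^-$. If $u\ne o$, then $A_u\in u^-$. By (T1) and Lemma~\ref{lem:X}(ii), we may apply Lemma~\ref{lem:dilation} to the restrictions of the $X_i$ to $Q_sW^n$, with $\lambda=2$ and $\eps=\eps_{u^-}$. We obtain an $A_u$-module $M_s^n$ and maps
\[
J_s:Q_sW^n\to M_s^n,\qquad J_s':M_s^n\to Q_sW^n.
\]
If $u=o$, let $M_s^n$ be $Q_sW^n$ with the zero action, and let $J_s$ and $J_s'$ be the identity. Define $Z^{n+1}$ to be the $\ell_1$-sum, over $s\ne o$, of extensions of $M_s^n$ from $s^-$.

The $s$-th of these extensions vanishes at the ancestors of $s^-$. Therefore $M_s^n$ is an $\ell_1$-summand of the block $Y_{s^-}$ of $W^{n+1}$, and $X_i$ acts on this summand exactly as $x_i^{s^-}$ does. Let $\iota_s:M_s^n\to W^{n+1}$ be the inclusion. Let $\kappa_s:W^{n+1}\to M_s^n$ be $e_{s^-}$ followed by the projection onto the $s$-th summand. Then $\kappa_s$ vanishes on $Y_r$ for $r\ne s^-$, we have $\kappa_s\iota_{s'}=0$ for $s'\ne s$, and
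\[
\kappa_s\iota_s=I,\qquad X_i\iota_s=\iota_sx_i^{s^-},\qquad\kappa_sX_i=x_i^{s^-}\kappa_s.
\]

Put $W=\bigl(\bigoplus_{n\ge0}W^n\bigr)_{\ell_1}$. We use the same letters for the direct sums over $n$ of all the maps introduced so far, with $\kappa_s=0$ on $W^0$. Lemma~\ref{lem:X}(i) continues to hold on $W$. Since $Z_t^0$ contains $A_t^\sharp$, the homomorphism $\Pi_t:A_t\to\B(W)$ is isometric.

Define operators on $W$ by
\[
F_s=\iota_sJ_sQ_s,\qquad G_s=J_s'\kappa_s\qquad(s\ne o).
\]
Then $G_sF_s=Q_s$, and $G_sF_{s'}=0$ for $s'\ne s$. Also $\norm{F_sw}\le\norm{Q_sw}$ and $\norm{G_sw}\le2\norm{\kappa_sw}$. If $s$ is a child of $u\ne o$, then
\begin{equation}\label{eq:FG}
\norm{[X_i,F_s]w}\le\eps_{u^-}\norm{Q_sw},\qquad\norm{[X_i,G_s]w}\le\eps_{u^-}\norm{\kappa_sw}.
\end{equation}

\smallskip
\emph{Step 2: the representations.} For $t\in\mathcal T$ put
\[
\partial t=\{s\ne o:\ s^-\preceq t,\ s\not\preceq t\}.
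\]
Each node $r\not\preceq t$ satisfies $r\succeq s$ for exactly one $s\in\partial t$. Consequently $\sum_{s\in\partial t}Q_s=I-e_t$ strongly, and
\begin{equation}\label{eq:sums}
\sum_{s\in\partial t}\norm{Q_sw}\le2\norm w,\qquad\sum_{s\in\partial t}\norm{\kappa_sw}\le\norm w\qquad(w\in W).
\end{equation}
For the first inequality, note that on each $Z_r^n$ at most one term is non-zero. For the second, note that $\kappa_sw$ is a contractive image of the $s$-th component of $e_tw$ in the $\ell_1$-sum $Z_t^{n+1}$.

The strongly convergent series
\[
f_t=\sum_{s\in\partial t}F_s,\qquad g_t=\sum_{s\in\partial t}G_s
\]
therefore define operators of norm at most $2$. They satisfy
\begin{equation}\label{eq:fg}
f_t=e_tf_t(I-e_t),\qquad g_t=(I-e_t)g_te_t,\qquad g_tf_t=I-e_t.
\end{equation}
Hence $h_t=f_tg_t$ is an idempotent with $h_t=e_th_te_t$, $h_tf_t=f_t$, $g_th_t=g_t$ and $\norm{h_t}\le4$.

Let $\mathcal W=\ell_1(W)=\ell_1\widehat\otimes W$. We identify $R\in\B(W)$ with $I\otimes R$. Define isometries of $\ell_1$ by $S_1\delta_n=\delta_{2n-1}$ and $S_2\delta_n=\delta_{2n}$, and let $S_1',S_2'$ be given by the transposed matrices. Then $S_j'S_k=\delta_{jk}I$ and $S_1S_1'+S_2S_2'=I$. Put
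\begin{align*}
U_t&=I\otimes(e_t-h_t)+S_1\otimes h_t+S_2\otimes f_t,\\
V_t&=I\otimes(e_t-h_t)+S_1'\otimes h_t+S_2'\otimes g_t.
\end{align*}
Both operators have norm at most $11$. Multiplying out and using \eqref{eq:fg}, we find $e_tU_t=U_t$ and
\begin{align*}
V_tU_t&=(e_t-h_t)+h_t+g_tf_t=I,\\
U_tV_t&=(e_t-h_t)+(S_1S_1'+S_2S_2')\otimes h_t=e_t.
\end{align*}
Thus $\rho_t(a)=V_t\Pi_t(a)U_t$ defines a homomorphism, and $U_t\rho_t(a)V_t=\Pi_t(a)$. This proves \eqref{eq:bounds}.

\smallskip
\emph{Step 3: comparison along an edge.} Let $t$ be a child of $u\ne o$. Write $Q=Q_u$ and $\eps=\eps_{u^-}$, and let $v\in\{u,t\}$. The nodes $s\in\partial v$ are of two kinds.
\begin{itemize}
\item If $s^-\succeq u$, then $F_s=QF_sQ$ and $G_s=QG_sQ$.
\item If $s^-\prec u$, then $s$ and $u$ are incomparable, and $Q$ annihilates $Y_{s^-}$. Hence $F_s=(I-Q)F_s(I-Q)$ and $G_s=(I-Q)G_s(I-Q)$.
\end{itemize}
The nodes of the second kind are the same for $v=u$ and $v=t$. Also $(e_t-e_u)(I-Q)=0$. It follows that $e_v,f_v,g_v,U_v,V_v$ commute with $Q$, and that
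\begin{equation}\label{eq:local}
U_t(I-Q)=U_u(I-Q),\qquad V_t(I-Q)=V_u(I-Q).
\end{equation}

Only nodes of the first kind contribute to $f_vQ$ and $g_vQ$. By \eqref{eq:eps}, \eqref{eq:FG} and \eqref{eq:sums},
\[
\norm{[X_i,f_v]Q}\le2\eps,\qquad\norm{[X_i,g_v]Q}\le\eps.
\]
Therefore $\norm{[X_i,h_v]Q}\le6\eps$ and $\norm{[X_i,U_v]Q}\le14\eps$. Since $V_vU_v=I$, we get
\begin{equation}\label{eq:corner}
\norm{V_vX_iU_vQ-X_iQ}=\norm{V_v[X_i,U_v]Q}\le154\eps.
\end{equation}

By Lemma~\ref{lem:X}(i),
\[
\rho_v(x_i^v)=V_vX_iU_v(I-Q)+V_vX_iU_vQ+\sum_{o\prec r\preceq v}V_vk_i^rU_v.
\]
The first term does not depend on $v$, by \eqref{eq:local}. The same is true of the terms with $r\prec u$, because for these $k_i^r=(I-Q)k_i^r(I-Q)$. By \eqref{eq:corner}, the second terms for $v=u$ and $v=t$ differ by at most $308\eps$. There remain three terms in all, with $r\in\{u,t\}$, and each has norm at most $121\cdot3\eps$. Since $308+1089<1400$, this proves \eqref{eq:close}.
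\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:qap} and~\ref{thm:main}]
For each root $o$, let $\U_o$ be the closed subalgebra of $\B(\mathcal W)$ generated by the countably many operators $\rho_t(x_i^t)$ from Proposition~\ref{prop:reps}. Let $\U$ be the $c_0$-sum of the algebras $\U_o$. There are countably many roots, so $\U$ is separable.

Let $A$ have the QAP, and choose a marking $x$. There is a branch $o=t_0\prec t_1\prec\cdots$ all of whose nodes contain $(A,x)$. By \eqref{eq:eps} and \eqref{eq:close}, the norm limits
\[
b_i=\lim_n\rho_{t_n}(x_i^{t_n})\in\U_o
\]
exist. For $P\in\mathcal P$ we have $P(b)=\lim_n\rho_{t_n}(P(x^{t_n}))$, while $\norm{P(x^{t_n})}\to\norm{P(x)}$ by (T2). Now \eqref{eq:bounds} gives
\[
121^{-1}\norm{P(x)}\le\norm{P(b)}\le121\norm{P(x)}.
\]
Thus $P(x)\mapsto P(b)$ is well defined, and it extends to a linear map $\phi:A\to\U_o$ with the same bounds. We have $\phi(x_ix_j)=\phi(x_i)\phi(x_j)$, and the $x_i$ span a dense subspace. Hence $\phi$ is a homomorphism. This proves Theorem~\ref{thm:qap}, and Theorem~\ref{thm:main} follows by Proposition~\ref{prop:examples}.
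\end{proof}

\section{The test algebras}

Let $\mathcal R$ be a Banach algebra, $X$ a contractive left $\mathcal R$-module and $Y$ a contractive right $\mathcal R$-module. Suppose that $\langle\cdot,\cdot\rangle:Y\times X\to\C$ is a contractive bilinear form with $\langle yr,x\rangle=\langle y,rx\rangle$. The associated \emph{test algebra} is the Banach algebra of matrices
\[
\begin{pmatrix}0&y&\alpha\\0&r&x\\0&0&0\end{pmatrix}\qquad(r\in\mathcal R,\ x\in X,\ y\in Y,\ \alpha\in\C),
\]
with the norm of $\mathcal R\oplus_1X\oplus_1Y\oplus_1\C$. We denote by $e$ the matrix with $\alpha=1$ and all other entries zero, so that $yx=\langle y,x\rangle e$.

Suppose that $(A_\sigma)$ is an uncountable family of test algebras, with bounded injective homomorphisms $\phi_\sigma$ into a separable Banach algebra $B$. Choose $\lambda_\sigma\in B^*$ with $\lambda_\sigma(\phi_\sigma(e))=1$. After passing to an uncountable subfamily, we may assume that all $\phi_\sigma$ and $\lambda_\sigma$ have norm at most some $C\ge1$. Define
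\[
\beta_{\tau\sigma}(y,x)=\lambda_\tau\bigl(\phi_\tau(y)\phi_\sigma(x)\bigr)\qquad(y\in Y_\tau,\ x\in X_\sigma).
\]
Then $\norm{\beta_{\tau\sigma}}\le C^3$. For $r\in\mathcal R_\sigma$, $r'\in\mathcal R_\tau$ and $x'\in X_\tau$ we have
\begin{align}
|\beta_{\tau\sigma}(yr',x)-\beta_{\tau\sigma}(y,rx)|&\le C^3\norm{\phi_\tau(r')-\phi_\sigma(r)}\norm y\norm x,\label{eq:beta1}\\
|\beta_{\tau\sigma}(y,x)-\langle y,x'\rangle|&\le C^2\norm{\phi_\sigma(x)-\phi_\tau(x')}\norm y.\label{eq:beta2}
\end{align}
Suppose that we single out $m$ elements in each $A_\sigma$. Since $B^m$ is separable, there are distinct $\sigma,\tau$ for which the images of corresponding elements are as close as we wish.

We shall need to pass from forms that are small on subspaces to forms on the quotients.

\begin{lemma}\label{lem:correct}
Let $K\subseteq X$ and $K'\subseteq Y$ be closed subspaces of Banach spaces. Assume that bounded bilinear forms extend, with the same norm, from $Y\times K$ to $Y\times X$, and from $K'\times(X/K)$ to $Y\times(X/K)$. Let $\beta$ be a bounded bilinear form on $Y\times X$ whose restrictions to $Y\times K$ and $K'\times X$ have norm at most $\eps$. Then $\beta$ is within $3\eps$ of the pull-back of a form on $(Y/K')\times(X/K)$.
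\end{lemma}

\begin{proof}
Subtract from $\beta$ a norm-preserving extension of its restriction to $Y\times K$. The result descends to $Y\times(X/K)$ and has norm at most $2\eps$ on $K'\times(X/K)$. Now subtract a norm-preserving extension of this second restriction.
\end{proof}

\section{Proof of the sharpness results}

In each part we suppose, for a contradiction, that every algebra in the class admits a bounded injective homomorphism into $B$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(A)]
Let $\T^2=\R^2/\Z^2$, with coordinate characters $\chi_1,\chi_2$, and put
\[
g_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
For $\sigma\in\T^2$, consider five isometries $R_1,\dots,R_5$ of $L_1(\T^2)$: composition with $g_1$, with $g_2$ and with translation by $\sigma$, and multiplication by $\chi_1$ and by $\chi_2$. Their transposes for the pairing $\int fg$ restrict to isometries $R_1',\dots,R_5'$ of $C(\T^2)$.

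Choose countable dense subsets $D$ and $D'$ of the unit balls of $L_1(\T^2)$ and $C(\T^2)$. We require that both contain the constant function $1$, and that they be invariant under the $R_k$ and the $R_k'$, respectively. Put $X_\sigma=\ell_1(D)$ and $Y_\sigma=\ell_1(D')$. The maps $\delta_f\mapsto f$ are quotient maps onto $L_1(\T^2)$ and $C(\T^2)$. Call their kernels $K$ and $K'$, and pull the pairing back to $Y_\sigma\times X_\sigma$. The operators $R_k$ and $R_k'$ lift to contractions through their actions on $D$ and $D'$.

Every separable Banach space is a quotient of $\ell_1$. So there are contractions $N$ on $X_\sigma$ and $N'$ on $Y_\sigma$ that map the open unit balls onto those of $K$ and $K'$. Let $\mathcal R$ be the $\ell_1$-algebra of the free semigroup on seven generators. Let the generators act on $X_\sigma$ as $R_1,\dots,R_5,N,0$, and on $Y_\sigma$ as $R_1',\dots,R_5',0,N'$. This defines a test algebra $A_\sigma$ on $\ell_1$.

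Let $\eps>0$. Single out the seven generators and the vector $\delta_1\in X_\sigma$. Choose $\sigma\ne\tau$ so that, for these elements and for $x,y$ in the unit balls, the right-hand sides of \eqref{eq:beta1} and \eqref{eq:beta2} are at most $\eps$. The last two generators show that $\beta_{\tau\sigma}$ has norm at most $\eps$ on $Y_\tau\times K$ and on $K'\times X_\sigma$. Lemma~\ref{lem:correct} applies, because $\ell_\infty$ and $L_\infty(\T^2)$ are $1$-injective. We obtain a form $\gamma$ on $C(\T^2)\times L_1(\T^2)$ with $\norm\gamma\le C^3+3\eps$ and $|\gamma(1,1)-1|\le4\eps$, such that
\begin{equation}\label{eq:gamma}
\norm{\gamma(R_k'\,\cdot,\cdot)-\gamma(\cdot,R_k\,\cdot)}\le7\eps\qquad(1\le k\le5).
\end{equation}
Here $R_3'$ is formed with $\tau$ and $R_3$ with $\sigma$.

The natural map from $C(\T^2\times\T^2)$ to $L_1(\T^2;C(\T^2))=C(\T^2)\widehat\otimes L_1(\T^2)$ is contractive. Hence every bounded form on $C(\T^2)\times L_1(\T^2)$ is given, on continuous functions, by a measure on $\T^2\times\T^2$ of no larger norm. Let $\nu$ be the measure of $\gamma$. By \eqref{eq:gamma}, each of the maps
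\[
g_1\times g_1,\qquad g_2\times g_2,\qquad(y,x)\mapsto(y+\tau,x+\sigma)
\]
moves $\nu$ by at most $7\eps$ in total variation. The same is then true of $|\nu|$. The remaining two cases of \eqref{eq:gamma} give $\int|\chi_j(y)-\chi_j(x)|\,d|\nu|\le7\eps$.

Push $|\nu|$ forward by $(y,x)\mapsto y-x$, and let $\eps=1/n$. We obtain a bounded sequence of positive measures $m_n$ on $\T^2$, with $\liminf\norm{m_n}\ge1$, such that
\[
\norm{(g_j)_*m_n-m_n}\to0,\qquad\int|\chi_j-1|\,dm_n\to0\qquad(j=1,2).
\]
In addition, translation by some $c_n\ne0$ moves $m_n$ by at most $7/n$. Thus $m_n(\{0\})\le m_n(\{c_n\})+7/n$, and so $\liminf m_n(\T^2\setminus\{0\})\ge1/2$.

Represent $\T^2$ by $[-\frac12,\frac12)^2$, and send each non-zero point to the line through it in $\mathbb P^1(\R)$. This map commutes with $g_1$ and $g_2$ on a punctured neighbourhood of $0$. The mass of $m_n$ outside that neighbourhood and the origin tends to zero. Hence any weak$^*$ cluster point of the images of $m_n|_{\T^2\setminus\{0\}}$ is a non-zero finite measure on $\mathbb P^1(\R)$ that is invariant under $g_1$ and $g_2$. However, $g_j$ acts as a translation on the complement of its unique fixed point, so an invariant finite measure is concentrated at that point. The two fixed points are different, which is a contradiction.
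\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(B)]
We use two classical results, complexifying the spaces where necessary.
\begin{itemize}
\item For $1<\sigma<2$, the space $\ell_\sigma$ has a closed subspace $E_\sigma$ without the compact approximation property \cite{Sza}; see also \cite[Theorem~1.g.4]{LT2}.
\item For every separable Banach space $E$ there is a space $Z$ such that $Z^*$ has a shrinking basis and $Z^{**}/Z\cong E$ \cite{Lin}. Then $Z^{**}$ has a basis, and so does $Z$ by \cite{JRZ}.
\end{itemize}
Apply the second result to $E_\sigma$ and to $E_\sigma^*$. We obtain contractive surjections $q_\sigma:Z_\sigma^{**}\to E_\sigma$ and $q_\sigma':H_\sigma^{**}\to E_\sigma^*$, with kernels $Z_\sigma$ and $H_\sigma$. Put
\[
X_\sigma=Z_\sigma^{**}\oplus_1Z_\sigma,\qquad Y_\sigma=H_\sigma^{**}\oplus_1H_\sigma,\qquad\langle(y,h),(x,z)\rangle=(q_\sigma'y)(q_\sigma x).
\]
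Let $\mathcal R=\C N\oplus_1\C N'$ have the zero product, and let it act by
\[
N(x,z)=(z,0),\qquad(y,h)N'=(h,0),\qquad N'X_\sigma=\{0\},\qquad Y_\sigma N=\{0\}.
\]
The test algebra $A_\sigma$ has a basis. Its dual is separable, because $Z_\sigma^{***}\cong Z_\sigma^*\oplus E_\sigma^*$ and $H_\sigma^{***}\cong H_\sigma^*\oplus E_\sigma$.

We may assume that $C$ also bounds the inverses of the isomorphisms induced by $q_\sigma$ and $q_\sigma'$. Put $L=C^2(C^3+3)$. By the choice of $E_\sigma$, there are $\delta>0$ and vectors $x_1^\sigma,\dots,x_n^\sigma$ in the unit ball of $Z_\sigma^{**}$ such that every compact operator $T$ on $E_\sigma$ with $\norm T\le L^2$ satisfies
\begin{equation}\label{eq:cap}
\max_{k\le n}\norm{Tq_\sigma x_k^\sigma-q_\sigma x_k^\sigma}>\delta.
\end{equation}
After passing to a further uncountable subfamily, we may take $n$ and $\delta$ independent of $\sigma$.

Fix $\eps\in(0,1]$ with $4C(L+1)\eps<\delta$. Single out $N$, $N'$ and the vectors $x_k^\sigma$, and choose $\sigma\ne\tau$ as in the proof of (A). The restriction of $\beta_{\tau\sigma}$ to $H_\tau^{**}\times Z_\sigma^{**}$ has norm at most $\eps$ on $H_\tau^{**}\times Z_\sigma$ and on $H_\tau\times Z_\sigma^{**}$. An operator into a dual space extends to the bidual of its domain with the same norm, so Lemma~\ref{lem:correct} applies. Since $E_\tau$ is reflexive, the resulting form is given by an operator $V_{\tau\sigma}:E_\sigma\to E_\tau$. Using \eqref{eq:beta2}, we obtain
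\[
\norm{V_{\tau\sigma}}\le L,\qquad\norm{V_{\tau\sigma}q_\sigma x_k^\sigma-q_\tau x_k^\tau}\le4C\eps\qquad(k\le n).
\]
The same holds with $\sigma$ and $\tau$ interchanged.

By Pitt's theorem, in its form for subspaces, every operator from a subspace of $\ell_p$ into $\ell_r$ is compact when $r<p<\infty$. Hence $T=V_{\sigma\tau}V_{\tau\sigma}$ is compact. It has norm at most $L^2$ and moves each $q_\sigma x_k^\sigma$ by at most $4C(L+1)\eps$. This contradicts \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(C)]
For $R>1$ put $\omega_R(n)=(1+|n|)R^{|n|}$, and let
\[
\mathcal H_R=\{a\in\C^{\Z}:\ a\omega_R\in\ell_2(\Z)\}.
\]
We have $\omega_R(m+n)\le\omega_R(m)R^{|n|}+R^{|m|}\omega_R(n)$. Also $\sum|a_n|R^{|n|}$ is bounded by a constant multiple of $\norm a$, by the Cauchy--Schwarz inequality. Young's inequality now shows that convolution is bounded on $\mathcal H_R$. Define
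\[
A_R=\mathcal H_R\oplus\mathcal H_R^*,\qquad(a,f)(b,g)=(a*b,\ a\cdot g+b\cdot f),
\]
where $(a\cdot g)(c)=g(c*a)$. Under an equivalent norm, $A_R$ is a commutative Banach algebra on $\ell_2$ with unit $(\delta_0,0)$. Let $\phi_R:A_R\to B$ be a bounded injective homomorphism.

Distinct commuting idempotents are at distance at least $1$, so $B$ has only countably many idempotents. Hence uncountably many $\phi_R$ send the unit to the same idempotent. Replacing $B$ by the corresponding corner, we may assume that these $\phi_R$ are unital. The elements $z_R=\phi_R(\delta_1,0)$ are then invertible. By separability and continuity of inversion, there are $R<R'$ such that $u=z_Rz_{R'}^{-1}$ satisfies $\norm{u-1}<1$.

Let $f_n\in\mathcal H_{R'}^*$ be the $n$-th coordinate functional. Then $f_n=\delta_{-n}\cdot f_0$ and $\norm{f_n}=\omega_{R'}(n)^{-1}$. Put $b=\phi_{R'}(0,f_0)$, which is non-zero. Since $B$ is commutative,
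\[
bu^n=\phi_{R'}(0,f_n)\,\phi_R(\delta_n,0),\qquad\text{so}\qquad\norm{bu^n}=O\bigl((R/R')^{|n|}\bigr)\quad(n\in\Z).
\]
The function $\Phi(\zeta)=\sum_{n\in\Z}bu^n\zeta^{-n}$ is therefore holomorphic on an annulus containing the unit circle. It satisfies $(u-\zeta)\Phi(\zeta)=0$. For $\zeta$ near $-1$ the element $u-\zeta$ is invertible, so $\Phi$ vanishes there, and hence everywhere. Its constant Laurent coefficient is $b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unc}]
By James's theorem (see \cite[\S1.c]{LT1}), an unconditional basis either is shrinking or has a block sequence that spans a complemented copy of $\ell_1$. In the first case $X$ does not contain $\ell_1$, and Theorem~\ref{thm:main}(A) applies. In the second case $X\cong\ell_1\oplus X_0$. Giving $X_0$ the zero product, we see that every Banach algebra on $\ell_1$ embeds into a Banach algebra on $X$. Theorem~\ref{thm:sharp}(A) then rules out a common separable superalgebra.
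\end{proof}

\end{document}
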